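\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Truthful Assignment without Money, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the generalized assignment problem (GAP) in the private graph model, where each job alone knows which machines it can use and no payments are allowed. Dughmi and Ghosh gave polynomial-time, truthful-in-expectation mechanisms with approximation ratio $2$ for multiple knapsack, $4$ for the size-invariant and value-invariant GAP, and $O(\log n)$ for the GAP itself. We give short, self-contained proofs of all four guarantees. The last three follow from a single mechanism, which is a $4$-approximation on \emph{every} instance of the GAP. The mechanism measures the load of jobs and machines alike in units of value, and rounds a stable allocation. Its welfare guarantee is a one-line computation, and its truthfulness follows by summing over one set of edges from both sides.
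\end{abstract}

\section{Introduction}

A mechanism that cannot charge its participants has to obtain honest reports through its choice of outcome alone. This usually costs some welfare, and approximate mechanism design without money \cite{PT} asks how much.

This paper concerns the \emph{generalized assignment problem} (GAP), in which jobs are packed into machines of limited capacity, and both the value and the size of a job depend on its machine. We work in the \emph{private graph model} of Dughmi and Ghosh \cite{DG}. All the numbers are public, but each job is an agent that privately knows the set of machines with which it is compatible.

The difficulty is that a job cares about value, while a machine is best filled according to value per unit of size. Suppose we assign greedily by value. Then one job of value $2$ that fills a machine can shut out any number of tiny jobs of value $1$. Suppose instead that we assign greedily by density. A job with value $2$ and size $1$ on one machine, and value $1$ and size $1/4$ on another, will then conceal the second machine. When sizes or values do not depend on the machine, a single order on the edges serves both sides. In general no such order exists.

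\subsection{Our Results}

The main result of \cite{DG} is that there are polynomial-time, truthful-in-expectation mechanisms without money that have ratio $2$ for the multiple knapsack problem, $4$ for the size-invariant and value-invariant GAP, and $O(\log n)$ for the general GAP with $n$ jobs. We reprove this result in full. As in \cite{DG}, a job may both conceal true edges and claim false ones.

In \S\ref{sec:warmup} we observe that the $O(\log n)$ bound, taken by itself, needs only one greedy pass (Proposition~\ref{prop:log}). Nothing later depends on that section.

In \S\ref{sec:lp} we obtain the constant ratios. An explicit rounding (\S\ref{sec:round}) reduces them to fractional mechanisms, and a maximum flow computation (\S\ref{sec:mkp}) gives ratio $2$ for multiple knapsack. Our main contribution is in \S\ref{sec:gap}: one mechanism with ratio $4$ for the general GAP (Theorem~\ref{thm:gap}), which implies the other three guarantees. To our knowledge, this ratio was previously available only in special cases.

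The idea is to keep all accounts in units of value. A job accepts more of an edge only while its total value is below the value of that edge. A machine accepts more of an edge only while its total value is below what it would get by filling up at the density of that edge. These stopping rules enforce the packing constraints automatically, and they turn the problem into an ordinary stable allocation problem. An edge now counts equally at its two ends, so truthfulness can be proved by double counting.

Beyond maximum flow and the Birkhoff--von Neumann theorem, our only tool is the classical fact that stable allocations can be computed. Appendix~\ref{app:stable} proves this too.

\subsection{Related Work}

Dughmi and Ghosh \cite{DG} analyze a fractional mechanism for each special case, and round it with the ellipsoid-based decomposition of Lavi and Swamy \cite{LS}. Their truthfulness proofs use cycle decompositions of flows, except for the value-invariant case, where an inductive proof is deferred to a full version. They reach the general GAP from that case by a random value threshold and a separate treatment of the most valuable job. We keep their plan of rounding a truthful fractional mechanism, and our welfare bound is a form of their duality argument. We do not revisit their results on matchings.

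The closest later work is by Chen, Gravin and Lu \cite{CGL}, who introduced stable matching to this problem, with jobs ranking by value and machines by density. They obtained ratio $4$ for several special cases, including the two invariant ones, and showed that their deferred acceptance algorithm is not truthful in general. For the general GAP they obtained the first constant ratio. That mechanism randomizes over three others, separates large jobs from small ones, and learns from a random sample of the jobs; its analysis compares three different assignments. We use their rankings, but our stopping rules remove the need for sampling and for size classes. Their mechanisms are universally truthful, whereas those of \S\ref{sec:lp}, like those of \cite{DG}, are truthful in expectation.

Colini-Baldeschi et al.\ \cite{CKST} study special cases of the GAP with predictions, and Fadaei and Bichler \cite{FB} use a fractional form of deferred acceptance when the agents are the machines. Cembrano et al.\ \cite{CKKM} recently obtained a logarithmic ratio for agents that own several jobs and may conceal edges, by a reduction to logarithmically many $b$-matching instances. Our warmup is a reduction of the same kind, with the greedy matching mechanism of \cite{DG} in place of their more involved $b$-matching mechanism.

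Stable allocations, a fractional extension of the matchings of Gale and Shapley \cite{GS}, are due to Ba\"iou and Balinski \cite{BB}. Our double counting is modeled on arguments from stable matching theory \cite{GSo}. The property of the stopping rules that makes it work is known there as size monotonicity \cite{AG}, or the law of aggregate demand \cite{HM}.

\section{Model}

\subsection{The Generalized Assignment Problem}

We are given $n$ jobs and $m$ machines, which we jointly call \emph{vertices}. Machine $j$ has capacity $c_j$, and each job--machine pair $e=(i,j)$ has value $v_e$ and size $s_e$. All these numbers are nonnegative rationals. Given a set $E$ of pairs, called \emph{edges}, a feasible assignment is a subset of $E$ that contains each job at most once and places total size at most $c_j$ on each machine $j$. Its \emph{welfare} is its total value. The LP relaxation is
\begin{equation}\label{eq:lp}
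\max \sum_{e\in E} v_ex_e
\quad\text{subject to}\quad
\sum_{e\ni i}x_e\le 1 \ \ \text{for all } i,\qquad
\sum_{e\ni j}s_ex_e\le c_j \ \ \text{for all } j,\qquad x\ge 0 .
\end{equation}
Vectors indexed by $E$ are taken to be zero outside $E$. An instance is \emph{size-invariant} if $s_{ij}=s_i$ for all pairs, \emph{value-invariant} if $v_{ij}=v_i$ for all pairs, and a \emph{multiple knapsack} instance if both hold.

We assume that sizes are positive. To arrange this, scale sizes and capacities to integers, replace zero sizes by $1/(2n)$, and add $1/2$ to every capacity; the feasible assignments do not change. We also ignore all pairs with $v_{ij}=0$ or $s_{ij}>c_j$. Both steps use only public data.

\subsection{Truthfulness in the Private Graph Model}

The set $E_i$ of edges at job $i$ is known only to $i$. A mechanism collects a set of edges from every job and outputs a feasible assignment on the reported edges. Job $i$ gains $v_e$ if it is assigned along an edge $e\in E_i$, and gains nothing otherwise.

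\begin{definition}
Let $E'$ be obtained from $E$ by replacing $E_i$ with an arbitrary set of pairs at $i$. Let $x_e$ and $x'_e$ be the probabilities that a mechanism selects $e$ on reports $E$ and $E'$, respectively. The mechanism is \emph{truthful in expectation} if, for all such $E$, $i$ and $E'$,
\begin{equation}\label{eq:truth}
\sum_{e\in E_i}v_ex_e\ \ge\ \sum_{e\in E_i}v_ex'_e .
\end{equation}
\end{definition}

A mechanism is \emph{universally truthful} if \eqref{eq:truth} holds for every fixed outcome of its coins. It is \emph{$\alpha$-approximate} if its expected welfare is always at least $1/\alpha$ times the optimum. A \emph{fractional mechanism} outputs a feasible solution of \eqref{eq:lp}, and is \emph{truthful} if its outputs satisfy \eqref{eq:truth}.

\section{Warmup: A Combinatorial Mechanism}\label{sec:warmup}

Let $K$ be the set of powers of two in $\{1,\dots,n\}$.

\begin{algorithm}[H]
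\caption{Greedy Mechanism for the GAP}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE Draw $k\in K$ uniformly at random.
\STATE Scan the reported edges by decreasing value, with ties broken in a fixed order. Accept $(i,j)$ if $s_{ij}\le c_j/k$, job $i$ is unassigned, and machine $j$ has fewer than $k$ jobs.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:log}
Algorithm~\ref{alg:greedy} is universally truthful and $2(1+\lfloor\log_2 n\rfloor)$-approximate.
\end{proposition}
\begin{proof}
The output is clearly feasible. Fix $k$. Until job $i$ is assigned, the scan proceeds as if $i$ were absent. So the set of pairs on which $i$ would be accepted does not depend on its report, and $i$ receives the first of these that it reports. Reporting $E_i$ therefore gives it the best one in $E_i$, if there is any.

In an optimal assignment, the $r$th largest job on machine $j$ has size at most $c_j/r$. For $k\in K$, let $O_k$ consist of the optimal edges whose rank $r$ satisfies $k\le r<2k$. These sets partition the optimum, and $O_k$ has at most $k$ edges at each machine $j$, each of size at most $c_j/k$. Let $g(a)$ be the value accepted at vertex $a$ when $k$ is drawn. Just after an edge $e=(i,j)\in O_k$ is scanned, either $i$ holds one edge or $j$ holds $k$ edges of value at least $v_e$. Hence $v_e\le g(i)+g(j)/k$. Summing over $O_k$ bounds its value by twice the welfare of this run. Now average over $k$.
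\end{proof}

\section{LP-Based Mechanisms}\label{sec:lp}

We now turn to constant ratios. We first show that it is enough to design fractional mechanisms, and then give one for multiple knapsack and one for the GAP.

\subsection{From Fractional to Integral Assignments}\label{sec:round}

The following lemma replaces the Lavi--Swamy decomposition. It is the slot construction of Shmoys and Tardos \cite{ST}, with a coin making the choice between the two feasible halves used by Chekuri and Khanna \cite{CK}.

\begin{lemma}\label{lem:round}
Given a feasible solution $x$ of \eqref{eq:lp}, we can sample in polynomial time a feasible assignment that contains each edge $e$ with probability exactly $x_e/2$.
\end{lemma}
\begin{proof}
For each machine $j$, lay intervals of lengths $x_{ij}$ end to end starting at $0$, in order of decreasing $s_{ij}$. Call $[k-1,k)$ the $k$th \emph{slot} of $j$, for $k=1,\dots,n$. Give each job--slot pair a weight equal to the length of their overlap. Every job and every slot has total weight at most $1$. By the Birkhoff--von Neumann theorem, we can efficiently sample a matching that contains each pair with probability equal to its weight. Job $i$ is then matched to a slot of $j$ with probability $x_{ij}$.

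If a job is matched to slot $k+1$ of $j$, then slot $k$ is completely filled by jobs at least as large. Its size is thus at most the weighted sum of the sizes in slot $k$. These sums add up to $\sum_i s_{ij}x_{ij}\le c_j$, so the jobs matched to slots $2,\dots,n$ fit on $j$ together. The job matched to slot $1$ fits by itself. Toss a fair coin, and keep either the jobs in first slots or the jobs in all other slots.
\end{proof}

The rounding halves both the welfare and the two sides of \eqref{eq:truth}, which gives the following.

\begin{corollary}\label{cor:round}
A polynomial-time truthful fractional mechanism that is within a factor $\beta$ of the optimum of \eqref{eq:lp} yields a polynomial-time, $2\beta$-approximate mechanism that is truthful in expectation.
\end{corollary}

\subsection{The Multiple Knapsack Problem}\label{sec:mkp}

Here we apply the polymatroid greedy algorithm of Edmonds \cite{Edmonds}. Number the jobs by decreasing density $d_i=v_i/s_i$, independently of the reports. Solutions of \eqref{eq:lp} correspond to flows $f_{ij}=s_ix_{ij}$ in the following network. A source feeds job $i$ through an arc of capacity $s_i$, the edges of $E$ are uncapacitated, and machine $j$ feeds a sink through an arc of capacity $c_j$. Write $f_i=\sum_j f_{ij}$, and let $r_k$ be the maximum flow value when only jobs $1,\dots,k$ are present, with $r_0=0$.

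\begin{algorithm}[H]
\caption{Fractional Mechanism for Multiple Knapsack}\label{alg:mkp}
\begin{algorithmic}[1]
\STATE Start with the zero flow. For $k=1,\dots,n$, add job $k$ to the network and restore a maximum flow using shortest augmenting paths.
\RETURN $x_{ij}=f_{ij}/s_i$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Algorithm~\ref{alg:mkp} is truthful and solves \eqref{eq:lp} optimally.
\end{lemma}
\begin{proof}
An augmenting path never returns to the source, so no $f_i$ ever decreases. The final flow therefore has $f_1+\dots+f_k=r_k$ for every $k$, and no flow has a larger prefix sum. With $d_{n+1}=0$, the welfare of any flow is $\sum_k(d_k-d_{k+1})(f_1+\dots+f_k)$. This proves optimality.

Whatever job $k$ reports, the earlier jobs carry the same total $r_{k-1}$. Their flow, together with the flow on the true edges of $k$, is feasible in the true network on jobs $1,\dots,k$. So the true edges of $k$ carry at most $r_k-r_{k-1}$, which is what they carry under the honest report.
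\end{proof}

Corollary~\ref{cor:round} now gives the first guarantee of \cite{DG}.

\begin{theorem}\label{thm:mkp}
In the private graph model, multiple knapsack has a $2$-approximate mechanism without money that runs in polynomial time and is truthful in expectation.
\end{theorem}

\subsection{The General GAP}\label{sec:gap}

Let $y_e=v_ex_e$ be the value carried by edge $e$, and let $y(a)=\sum_{e\ni a}y_e$ be the value at vertex $a$. We say that $y$ \emph{uses} $e$ if $y_e>0$. Give each pair $e=(i,j)$ a \emph{ceiling} at each endpoint:
\[
t_{ie}=v_e,\qquad t_{je}=v_e\,c_j/s_e .
\]
In these variables jobs and machines look alike. The LP \eqref{eq:lp} asks us to maximize $\sum_e y_e$ over $y\ge0$ subject to
\begin{equation}\label{eq:sym}
\sum_{e\ni a}\frac{y_e}{t_{ae}}\le 1\qquad\text{for every vertex } a .
\end{equation}
Each vertex ranks the pairs containing it by decreasing ceiling, with ties broken in a fixed order. These rankings do not depend on the reports.

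\begin{definition}
A vertex $a$ \emph{covers} a pair $e\ni a$ in $y$ if $y(a)\ge t_{ae}$ and $y$ uses no edge that $a$ ranks below $e$. A vector $y\ge 0$ on $E$ is \emph{settled for $E$} if
\begin{enumerate}
\item[(S1)] whenever $y$ uses $e$, both endpoints $a$ of $e$ have $y(a)\le t_{ae}$; and
\item[(S2)] every edge of $E$ is covered by one of its endpoints.
\end{enumerate}
\end{definition}

\begin{algorithm}[H]
\caption{Fractional Mechanism for the GAP}\label{alg:gap}
\begin{algorithmic}[1]
\STATE Find any vector $y$ that is settled for the reported edges.
\RETURN $x_e=y_e/v_e$.
\end{algorithmic}
\end{algorithm}

We begin with the welfare guarantee, then prove truthfulness, and finally show how to find $y$.

\begin{lemma}\label{lem:approx}
A settled vector satisfies \eqref{eq:sym} and attains at least half the optimum of the LP.
\end{lemma}
\begin{proof}
If $y(a)>0$, then (S1) gives $\sum_{e\ni a}y_e/t_{ae}\le\sum_{e\ni a}y_e/y(a)=1$, so $y$ is feasible. By (S2), every $e\in E$ has $\sum_{a\in e}y(a)/t_{ae}\ge1$. Hence any feasible $y^*$ satisfies
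\[
\sum_e y^*_e\ \le\ \sum_a y(a)\sum_{e\ni a}\frac{y^*_e}{t_{ae}}\ \le\ \sum_a y(a)\ =\ 2\sum_e y_e. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:truth}
Algorithm~\ref{alg:gap} is truthful.
\end{lemma}
\begin{proof}
Let $E$ and $E'$ differ only at job $i$, and let $y$ and $y'$ be settled for them. For $e\in E$, put $\Delta_e=y'_e-y_e$, and call $e$ \emph{rising} if $\Delta_e>0$ and \emph{falling} if $\Delta_e<0$. Let $\Delta(a)$ be the sum of $\Delta_e$ over the edges of $E$ at $a$. Then $\Delta(a)\le y'(a)-y(a)$, with equality at every job other than $i$. We must show that $\Delta(i)\le0$.

Rising edges are used by $y'$, and falling edges are used by $y$. This has three consequences.
\begin{enumerate}
\item[(a)] If $a$ covers a rising edge $e$ in $y$, then $y'(a)\le t_{ae}\le y(a)$ by (S1), so $\Delta(a)\le0$.
\item[(b)] Symmetrically, if a job $k\ne i$ covers a falling edge in $y'$, then $\Delta(k)\ge0$.
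\item[(c)] No vertex covers both a rising edge in $y$ and a falling edge in $y'$, since it would have to rank each of the two above the other.
\end{enumerate}

Suppose that $\Delta(i)>0$. Let $M$ be the set of machines that cover a rising edge in $y$. Let $J$ consist of $i$ and the jobs that cover a falling edge in $y'$.

\emph{Every rising edge at $J$ ends in $M$.} By (a) for $i$, and by (c) for the rest of $J$, the job does not cover this edge in $y$. By (S2), its machine does.

\emph{Every falling edge at $M$ ends in $J$.} This is immediate if its job is $i$. Otherwise the edge lies in $E'$. By (c) its machine does not cover it in $y'$, so by (S2) its job does.

These two facts give the middle inequalities in
\[
0\ <\ \sum_{k\in J}\Delta(k)\ \le \sum_{e\in E\cap(J\times M)}\Delta_e\ \le\ \sum_{j\in M}\Delta(j)\ \le\ 0 .
\]
The first inequality follows from $\Delta(i)>0$ and (b), and the last from (a). This is a contradiction.
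\end{proof}

It remains to compute a settled vector. Consider a bipartite graph in which every vertex $a$ has a rational quota $q_a\ge0$ and a strict ranking of its edges. An \emph{allocation} is a vector $z\ge0$ on the edges with $z(a)\le q_a$ for all $a$, and $a$ is \emph{full} if $z(a)=q_a$. An allocation is \emph{stable} if every edge $e$ has an endpoint that is full and uses no edge it ranks below $e$.

\begin{theorem}[\cite{BB}; see Appendix~\ref{app:stable}]\label{thm:stable}
A stable allocation exists and can be found in polynomial time.
\end{theorem}

\begin{lemma}\label{lem:exist}
For every $E$, a settled vector exists and can be found in polynomial time.
\end{lemma}
\begin{proof}
Delete isolated vertices. Let vertex $a$ rank its edges in $E$ as $e_1,\dots,e_d$, with ceilings $t_1\ge\dots\ge t_d$. Give $a$ the quota $t_1$. For each $r<d$, attach to $a$ a new leaf of quota $t_r-t_{r+1}$, by an edge that $a$ ranks between $e_r$ and $e_{r+1}$. The leaves that $a$ ranks above $e_r$ then have total quota $t_1-t_r$. Do this at every original vertex. The graph remains bipartite, so we may take a stable allocation and let $y$ be its restriction to $E$.

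If $y$ uses $e_r$, then stability forces all the leaves that $a$ ranks above $e_r$ to be full. So $y(a)\le t_r$, which is (S1). If $a$ is full and uses nothing below $e_r$, then its leaves take at most $t_1-t_r$. So $y(a)\ge t_r$, and $a$ covers $e_r$. Every edge of $E$ has such an endpoint, which is (S2).
\end{proof}

Lemmas~\ref{lem:approx}, \ref{lem:truth} and~\ref{lem:exist}, together with Corollary~\ref{cor:round}, prove our main theorem. It contains the size-invariant, value-invariant and $O(\log n)$ guarantees of \cite{DG}.

\begin{theorem}\label{thm:gap}
In the private graph model, the generalized assignment problem has a $4$-approximate mechanism without money that runs in polynomial time and is truthful in expectation.
\end{theorem}

We do not know whether the ratio $4$ can be improved, or whether a universally truthful mechanism can attain it on general instances.

\begin{thebibliography}{99}

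\bibitem{AG} A.~Alkan and D.~Gale. Stable schedule matching under revealed preference. \emph{Journal of Economic Theory}, 112(2):289--306, 2003.

\bibitem{BB} M.~Ba\"iou and M.~Balinski. Erratum: The stable allocation (or ordinal transportation) problem. \emph{Mathematics of Operations Research}, 27(4):662--680, 2002.

\bibitem{CKKM} J.~Cembrano, M.~Klimm, M.~Knaack, and A.~Merino. Strategyproof mechanisms without money for 2-exchange systems. arXiv:2612.01278, 2026.

\bibitem{CK} C.~Chekuri and S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM Journal on Computing}, 35(3):713--728, 2005.

\bibitem{CGL} N.~Chen, N.~Gravin, and P.~Lu. Truthful generalized assignments via stable matching. \emph{Mathematics of Operations Research}, 39(3):722--736, 2014. Earlier version: arXiv:1104.2872.

\bibitem{CKST} R.~Colini-Baldeschi, S.~Klumper, G.~Sch\"afer, and A.~Tsikiridis. To trust or not to trust: Assignment mechanisms with predictions in the private graph model. arXiv:2403.03725, 2024.

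\bibitem{DM} B.~C. Dean and S.~Munshi. Faster algorithms for stable allocation problems. \emph{Algorithmica}, 58(1):59--81, 2010.

\bibitem{DG} S.~Dughmi and A.~Ghosh. Truthful assignment without money. In \emph{Proc.\ 11th ACM Conference on Electronic Commerce}, pages 325--334, 2010. arXiv:1001.0436.

\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{FB} S.~Fadaei and M.~Bichler. Generalized assignment problem: Truthful mechanism design without money. \emph{Operations Research Letters}, 45(1):72--76, 2017.

\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{GSo} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11(3):223--232, 1985.

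\bibitem{HM} J.~W. Hatfield and P.~R. Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4):913--935, 2005.

\bibitem{LS} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{Journal of the ACM}, 58(6), Article 25, 2011.

\bibitem{PT} A.~D. Procaccia and M.~Tennenholtz. Approximate mechanism design without money. \emph{ACM Transactions on Economics and Computation}, 1(4), Article 18, 2013.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62:461--474, 1993.

\end{thebibliography}

\appendix
\section{Computing Stable Allocations}\label{app:stable}

For completeness we prove Theorem~\ref{thm:stable}, using the standard augmenting method; see \cite{BB,DM}.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Call the two sides of the graph left and right. An edge is \emph{closed} if its right endpoint is full and uses no edge ranked below it, and is \emph{open} otherwise. Starting from $z=0$, we maintain the invariant that no left vertex uses an edge ranked below one of its open edges. A left vertex is \emph{active} if it is not full and has an open edge. If no vertex is active, the invariant shows that $z$ is stable.

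Otherwise, let each left vertex that has an open edge point along its best open edge. Let each full right vertex that uses an edge point along its worst used edge, which is closed. Follow the pointers from an active vertex until a vertex repeats or has no pointer. In the first case keep only the resulting cycle, and in the second keep the whole path. Its edges are alternately open and closed. Raise $z$ on the open ones and lower it on the closed ones, all by the largest common amount for which $z$ remains an allocation.

Loads change only at the two ends of a path. A full right vertex entered along an open edge uses a worse edge, and so has a pointer. Thus a path ends either at a right vertex that is not full, or at a left vertex with no open edge. Every full right vertex on the path or cycle moves load from its worst used edge to a better one, so closed edges stay closed. Since only best open edges are raised, the invariant is preserved.

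Each step empties a closed edge, fills a right vertex, or fills its starting vertex. Closed edges are never raised, and right vertices never lose load. A left vertex loses load only when all its edges are closed, and is never active after that. Hence the number of steps is at most the number of edges plus the number of vertices. Throughout, the entries of $z$ are bounded by the quotas and are integer multiples of $1/D$, where $D$ is a common denominator of the quotas. The running time is therefore polynomial.
\end{proof}

\end{document}
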